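\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{define}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\HH}{\mathbb H}
\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\II}{\mathrm{II}}
\newcommand{\I}{\mathrm{I}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Vol}{Vol}

\begin{document}

\begin{center}
{\LARGE\bf Incommensurable Coxeter polyhedra\\[4pt] in hyperbolic spaces.}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

\begin{define}
A convex polyhedron $P\subset\HH^n$ of finite volume is a {\bf Coxeter
polyhedron} if each of its dihedral angles has the form $\pi/k$, $k\in\ZZ$.
It is {\bf right-angled} if all these angles equal $\pi/2$. The group
generated by the reflections in the facets of $P$ is denoted by $\Gamma_P$.
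\end{define}

\begin{define}
Coxeter polyhedra $P$ and $P'$ are {\bf commensurable} if, for some isometry
$g$, the group $\Gamma_P\cap\Gamma_{gP'}$ has finite index in both $\Gamma_P$
and $\Gamma_{gP'}$.
\end{define}

Suppose that a Coxeter polyhedron $P$ is cut into finitely many copies of a
Coxeter polyhedron $T$, adjacent copies being mirror images of each other.
Such a cutting is a {\bf Coxeter decomposition}, and it makes $\Gamma_P$ a
subgroup of finite index in $\Gamma_T$. Felikson~\cite{Fe} classified the
Coxeter decompositions of simplices. A classification of all Coxeter
polyhedra also requires the list of the smallest tiles, that is, of the
polyhedra with no non-trivial decomposition. We ask how long this list is.

Allcock~\cite{Al} constructed infinitely many Coxeter polyhedra in $\HH^n$ for
each $n\le19$. Each of his families is obtained from one polyhedron by
doubling, so it lies in one commensurability class. The arithmetic Coxeter
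polyhedra of a given dimension form finitely many classes~\cite{ABSW,Ni2}.
Non-arithmetic ones are known for $n\le12$, $n=14$ and $n=18$, by a
construction of Vinberg~\cite{V4}. Infinitely many classes were found by
Bogachev, Douba and Raimbault~\cite{BDR} for $n=4,5$ (compact polyhedra), and
by Guo, Ma, Zang and Zheng~\cite{GMZZ} for $n=4,5,6,7,9$ (non-compact
polyhedra, with a number of classes growing exponentially in the volume).
Here we treat all the remaining dimensions of Vinberg's list.

\begin{theorem}\label{main}
Let $4\le n\le12$, $n\ne9$, or $n=14$, or $n=18$. There is $c>0$ such that,
for all large $V$, the space $\HH^n$ contains at least $e^{cV}$ pairwise
incommensurable non-compact Coxeter polyhedra of volume at most $V$.
These polyhedra are non-arithmetic, and they can be chosen to have no
non-trivial Coxeter decomposition.
\end{theorem}

Together with~\cite{GMZZ}, this gives exponentially many classes in every
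dimension $n\ge4$ in which, to our knowledge, a non-arithmetic Coxeter
polyhedron has been found.

Right-angled polyhedra of finite volume exist for $n\le8$ by Potyagailo and
Vinberg~\cite{PV}, and only for $n\le8$ by Kolpakov~\cite{Ko}. The examples
of~\cite{PV} are arithmetic, and we know of no earlier non-arithmetic
right-angled polyhedron with $n\ge4$.

\begin{theorem}\label{right}
Let $4\le n\le7$. There is $c>0$ such that, for all large $V$, the space
$\HH^n$ contains at least $e^{cV}$ pairwise incommensurable non-arithmetic
right-angled polyhedra of volume at most $V$.
\end{theorem}

The question is left open for $n=13,15,16,17$ and $n\ge19$, and we say nothing
about compact polyhedra or about right-angled polyhedra in $\HH^8$.

\medskip

Gluing arithmetic pieces, and recognizing a piece by its fundamental group,
are ideas of Gromov and Piatetski-Shapiro~\cite{GPS}. Gluing arithmetic
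Coxeter polyhedra along a facet orthogonal to its neighbours is the method
of~\cite{V4}, and we claim no novelty for the existence of a single
non-arithmetic polyhedron in the dimensions of Theorem~\ref{main}. Varying
the gluing pattern in order to count commensurability classes is due to
Raimbault~\cite{Ra}; it was adapted to Coxeter polyhedra in~\cite{BDR,GMZZ}.

We add three things. The first is a test for incommensurability which works
even when the two pieces are commensurable with each other, as ours are for
$n=18$ (Section~\ref{glue}). The second is a family in $\HH^{18}$ whose faces
give families in the lower dimensions (Sections~\ref{s18} and~\ref{faces}).
The third is a right-angled piece that can be glued to the polyhedra
of~\cite{PV} (Section~\ref{sright}).

\subsection*{Basic definitions}

We realize $\HH^n$ as a sheet of the hyperboloid $(x,x)=-1$ in $\RR^{n,1}$,
and its isometries as linear operators. The {\bf norm} of a vector $r$ is
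$(r,r)$. Normals of facets are directed outwards. Two sets {\bf meet} if they
have a common point in $\HH^n$; ideal points do not count. Distinct
hyperplanes $r^\perp$ and $s^\perp$ meet if and only if $(r,s)^2<(r,r)(s,s)$.

\begin{define}
A facet of a Coxeter polyhedron is {\bf even} if its angle with every other
facet that it meets has the form $\pi/(2k)$. It is {\bf orthogonal} if all
these angles equal $\pi/2$.
\end{define}

We use the following standard properties of a Coxeter polyhedron $P$
(see~\cite{V3}). Every orbit of $\Gamma_P$ has exactly one point in $P$. The
stabilizer of a point of $P$ is generated by the reflections in the facets
containing this point. The faces of codimension $k$, other than ideal
vertices, correspond to the elliptic subdiagrams with $k$ nodes in the Coxeter
diagram of $P$. For the general facts on lattices and limit sets that we need,
see~\cite{Rat}.

\medskip
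\noindent{\bf Notation.}

\noindent
$\I_{n,1}$ is the odd unimodular lattice of signature $(n,1)$;\\
$\II_{17,1}$ is the even unimodular lattice of signature $(17,1)$;\\
$\End_\QQ(V)$ is the algebra of real linear operators preserving a rational
form $V$ of $\RR^{n,1}$;\\
a {\bf chamber} of a reflection group is the closure of a component of the
complement to its mirrors.

\section{Properties of polyhedra glued from two blocks}\label{glue}

Throughout this section $n\ge4$.

\subsection{Blocks}

\begin{lemma}\label{gluing}
Let Coxeter polyhedra $P$ and $P'$ lie on different sides of a common facet
$G$. Suppose that along each facet of $G$ they have the same dihedral angle,
of the form $\pi/(2k)$. Then $P\cup P'$ is a Coxeter polyhedron, and it is
right-angled if $P$ and $P'$ are. A facet of $P$ or $P'$ that does not meet $G$
is a facet of $P\cup P'$, with the same dihedral angles.
\end{lemma}

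\begin{proof}
Along a facet of $G$ the two angles add up to $\pi/k\le\pi$. So some
hyperplane through this facet of $G$, different from the hyperplane of $G$,
has both $P$ and $P'$ on one side. Therefore a segment from $P$ to $P'$
crosses the hyperplane of $G$ inside $G$, and the union is convex. If $k=1$,
two facets merge into one. If $k>1$, we get the dihedral angle $\pi/k$. The
other dihedral angles do not change.
\end{proof}

\begin{define}\label{blocks}
Coxeter polyhedra $A,B\subset\HH^n$ form a {\bf pair of blocks} if the
following conditions hold.
\begin{itemize}
\item[(1)] They lie on different sides of a common facet $F$, which is
orthogonal in both of them. We denote a unit normal of $F$ by $e$.
\item[(2)] There is a rational form $U$ of the space $e^\perp\subset\RR^{n,1}$,
with rational scalar products, such that the normals of the facets of $B$ can
be chosen in $V_1=U\oplus\QQ e$, and those of $A$ in $V_2=U\oplus\QQ\sqrt2\,e$.
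\item[(3)] The polyhedron $B$ has even facets $S_1,S_2$ such that no two of
$F,S_1,S_2$ meet.
\end{itemize}
\end{define}

By (2), the group $\Gamma_B$ preserves $V_1$ and $\Gamma_A$ preserves $V_2$.
If $0\ne u\in U$, the operator $x\mapsto(x,e)u$ preserves $V_1$ but not $V_2$.
Thus
\begin{equation}\label{differ}
\End_\QQ(V_1)\ne\End_\QQ(V_2).
\end{equation}

Fix a pair of blocks and an integer $m\ge1$. Let $\rho_i$ be the reflection in
$S_i$. Put $g_1=1$, and put $g_{j+1}=g_j\rho_1$ for odd $j$ and
$g_{j+1}=g_j\rho_2$ for even $j$. Let
$$
Q=g_1B\cup\dots\cup g_mB,\qquad F_j=g_jF,\qquad A_j=g_jA,
$$
and let $H_j$ be the hyperplane containing $F_j$. By condition (3) and
Lemma~\ref{gluing}, applied $m-1$ times, $Q$ is a Coxeter polyhedron, and
$F_1,\dots,F_m$ are orthogonal facets of $Q$ no two of which meet.

For each set $J\subset\{1,\dots,m\}$ containing $1$, put
$$
P_J=Q\cup\bigcup_{j\in J}A_j .
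$$
We call $Q$ the {\bf core} of $P_J$, and the $A_j$, $j\in J$, its {\bf caps}.
By Lemma~\ref{gluing}, $P_J$ is a Coxeter polyhedron. It is right-angled if
$A$ and $B$ are, and
\begin{equation}\label{volume}
\Vol P_J\le m(\Vol A+\Vol B).
\end{equation}

\subsection{Seams and regions}

Let $P=P_J$ and $\Gamma=\Gamma_P$.

\begin{define}
The hyperplanes $\gamma H_j$, where $\gamma\in\Gamma$ and $j\in J$, are the
{\bf seams} of $P$. The components of the complement to the seams are the
{\bf regions} of $P$.
\end{define}

Let $K$ be the core or a cap. Write $K^\circ=K\setminus\bigcup_{j\in J}F_j$,
and let $\Gamma(K)\subset\Gamma$ be generated by the reflections in the facets
of $K$ other than the $F_j$, $j\in J$. For $j\in J$, let $\Gamma(F_j)$ be
generated by the reflections in the facets of $P$ that meet $F_j$.

\begin{lemma}\label{seams}
{\rm(a)} The seams form a locally finite family, and no two of them meet.
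Their union intersects $P$ in $\bigcup_{j\in J}F_j$.

{\rm(b)} The set $Y(K)=\Gamma(K)K^\circ$ is a region, and its stabilizer in
$\Gamma$ is $\Gamma(K)$. Every region has the form $\gamma Y(K)$ with
$\gamma\in\Gamma$ and a uniquely determined $K$.

{\rm(c)} Each parabolic fixed point $\xi$ of $\Gamma$ is the centre of a
horoball which meets only the seams passing through $\xi$.
\end{lemma}

\begin{proof}
(a) The facets of $P$ that meet $F_j$ are orthogonal to $H_j$. Hence $F_j$ is a
Coxeter polyhedron in $H_j$, and $H_j=\Gamma(F_j)F_j$. So the union of the
seams is the $\Gamma$-orbit of $\bigcup_{j\in J}F_j$. Its intersection with $P$
is as claimed, since each orbit has one point in $P$. The stabilizer of a
point $z\in F_j$ lies in $\Gamma(F_j)$, and so preserves $H_j$. Therefore near
$z$ the union of the seams coincides with $H_j$. It follows that distinct
seams do not meet, and that only the $H_j$, $j\in J$, meet $P$.

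(b) The stabilizer of a point of $K^\circ$ lies in $\Gamma(K)$. So $Y(K)$ is
open, and $\gamma Y(K)$ meets $Y(K)$ only if $\gamma\in\Gamma(K)$. This set is
also connected. The sets $K^\circ$ form a partition of
$P\setminus\bigcup_{j\in J}F_j$. Thus the sets $\gamma Y(K)$ form a partition
of the complement to the seams into open connected sets.

(c) We may assume that $\xi$ is an ideal vertex of $P$. A small horoball at
$\xi$ meets only the copies $\gamma P$ with $\gamma\xi=\xi$. It meets $F_j$
only if $\xi$ is an ideal point of $F_j$.
\end{proof}

We say that a region $\gamma Y(K)$ is of {\bf core type} or of {\bf cap type}
according to $K$. Every seam separates two regions of different types.

The group $\Gamma(Q)$ preserves $V_1$, and $\Gamma(A_j)$ preserves $g_jV_2$.
So we can assign an algebra $E(Y)$ to each region $Y$ by the rule
$$
E(\gamma Y(Q))=\End_\QQ(\gamma V_1),\qquad
E(\gamma Y(A_j))=\End_\QQ(\gamma g_jV_2).
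$$
The stabilizer of $Y$ in $\Gamma$ is contained in $E(Y)$. Since $g_jV_1=V_1$,
relation~\eqref{differ} shows that \emph{the two regions adjacent to a seam
have different algebras}. All these notions are carried over to isometric
images of $P_J$.

\begin{lemma}\label{algebra}
Let $P$ and $P'$ be isometric images of two of the polyhedra $P_J$. Suppose
that $\Gamma_0=\Gamma_P\cap\Gamma_{P'}$ has finite index in both groups. Let a
region $Y$ of $P$ meet a region $Y'$ of $P'$, and let $\Delta\subset\Gamma_0$
be the subgroup preserving $Y$ and $Y'$. Then $\Delta$ acts irreducibly on
$\RR^{n,1}$, and $E(Y)=E(Y')$.
\end{lemma}

\begin{proof}
The set $D=Y\cap Y'$ is open and convex. Its $\Gamma_0$-translates form a
locally finite family, and an element of $\Gamma_0$ preserving $D$ belongs to
$\Delta$. Let $\overline D$ be the closure of $D$ in the closed ball of the
projective model.

\smallskip
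\noindent{\bf Step 1.} \emph{Every ideal point $\xi$ of $\overline D$ is a
limit point of $\Delta$.}

Take a ray in $D$ ending at $\xi$. Suppose first that $\xi$ is not a parabolic
fixed point of the lattice $\Gamma_0$. Then there are points $z_i\to\xi$ on the
ray and elements $\gamma_i\in\Gamma_0$ such that all $\gamma_iz_i$ lie in one
compact set. Passing to a subsequence, we may assume that
$\gamma_iD=\gamma_1D$. Then $\gamma_i^{-1}\gamma_1\in\Delta$, and the points
$\gamma_i^{-1}\gamma_1z_1$ stay at a bounded distance from $z_i$. So they
converge to $\xi$.

Now let $\xi$ be a parabolic fixed point. Its stabilizer in $\Gamma_0$ contains
a group $T\cong\ZZ^{n-1}$ acting on horospheres by translations. By
Lemma~\ref{seams}(a), the seams of $P$ through $\xi$ cut a horosphere in a
discrete, possibly empty, family of parallel hyperplanes. This family is
$T$-invariant, so a subgroup of $T$ of corank at most one preserves each of
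its members. The same holds for $P'$. Since $n-3\ge1$, some $t\in T$, $t\ne1$,
preserves every seam of $P$ or $P'$ through $\xi$, together with its sides.

Take a point $z$ of the ray in a horoball which satisfies
Lemma~\ref{seams}(c) for both $P$ and $P'$. No seam separates $z$ from $tz$.
Hence $t\in\Delta$, and $\xi$ is a limit point of $\Delta$.

\smallskip
\noindent{\bf Step 2.} \emph{The limit set of $\Delta$ spans $\RR^{n,1}$.}

A point of $\HH^n$ lies on at most one seam of $P$ and at most one seam of
$P'$. So near any of its non-ideal points, $\overline D$ is an intersection of
at most two half-spaces whose boundaries contain this point. Such a point is
not extreme. Therefore $\overline D$ is the convex hull of its ideal points.
Since $D$ is open, the claim follows from Step~1.

\smallskip
\noindent{\bf Step 3.} Suppose that $\Delta$ preserves a subspace
$X\ne0,\RR^{n,1}$. If $X$ is non-degenerate, then one of $X$ and $X^\perp$
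meets $\HH^n$ and contains the limit set. If $X$ is degenerate, then $\Delta$
fixes the ideal point $X\cap X^\perp$. Being discrete, it then has at most two
limit points. Both cases contradict Step~2, so $\Delta$ is irreducible.

The group $\Delta$ is non-elementary. So it contains a loxodromic element,
which has a simple real eigenvalue. An operator commuting with $\Delta$
preserves the corresponding eigenline, and is scalar by Schur's lemma. By
Burnside's theorem, $\Delta$ spans the algebra of all operators over $\RR$.
Thus the $\QQ$-span of $\Delta$ has dimension at least $(n+1)^2$. It is
contained in $E(Y)$ and in $E(Y')$, and these algebras have dimension
$(n+1)^2$ over $\QQ$. So it equals both of them.
\end{proof}

\begin{lemma}[Seam property]\label{same}
Let $P$ and $P'$ be as in Lemma~\ref{algebra}. Then they have the same seams.
\end{lemma}

\begin{proof}
Suppose that a seam $H$ of $P$ is not a seam of $P'$. Then some point of $H$
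lies in a region $Y'$ of $P'$. This region meets both regions $Y_+$ and $Y_-$ of
$P$ adjacent to $H$. Lemma~\ref{algebra} gives $E(Y_+)=E(Y')=E(Y_-)$, whereas
adjacent regions have different algebras. The roles of $P$ and $P'$ are
symmetric.
\end{proof}

\begin{lemma}\label{discrete}
The group of all isometries preserving a region of $P_J$ is discrete. So is
the group of all isometries preserving the set of seams of $P_J$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{algebra} with $P'=P$ and $Y'=Y$. By irreducibility, the
normals of the seams bounding $Y$ span $\RR^{n,1}$. Choose a basis among them.
The seams are locally finite. So an element of either group that is close to
the identity fixes each vector of this basis.
\end{proof}

\begin{lemma}\label{tile}
The polyhedron $P_J$ is non-arithmetic. Its commensurability class contains a
Coxeter polyhedron $T$ such that every Coxeter polyhedron of the class has a
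Coxeter decomposition into copies of $T$. The polyhedron $T$ itself has no
non-trivial Coxeter decomposition.
\end{lemma}

\begin{proof}
Let $C$ be the commensurator of $\Gamma_{P_J}$. By Lemma~\ref{same}, applied to
$P_J$ and $gP_J$, every $g\in C$ preserves the set of seams. So $C$ is discrete
by Lemma~\ref{discrete}. The commensurator of an arithmetic lattice is not
discrete (it contains the rational points of the ambient algebraic group).
Hence $P_J$ is non-arithmetic.

Let $W$ be generated by all reflections in $C$, and let $T$ be a chamber of
$W$. Any Coxeter polyhedron $P'$ of the class can be moved so that
$\Gamma_{P'}\subset C$. Then $\Gamma_{P'}\subset W$, and the mirrors of $W$
decompose $P'$ into copies of $T$. In particular, $T$ has the least volume in
its class, which proves the last claim.
\end{proof}

\subsection{The number of commensurability classes}

\begin{theorem}\label{count}
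Let $A,B$ be a pair of blocks in $\HH^n$, $n\ge4$. There is a constant $c_0$,
independent of $m$, such that any commensurability class contains $P_J$ for at
most $2c_0m$ of the $2^{m-1}$ sets $J$.
\end{theorem}

\begin{proof}
The region $Z=Y(A_1)$ and the group $\Gamma(F_1)$ depend only on $A$ and $F$,
and $Y(A_j)=g_jZ$. Let $G$ be the group of all isometries preserving both $Z$
and $H_1$. It is discrete by Lemma~\ref{discrete}. It acts faithfully on
$H_1$, since it preserves the sides of $H_1$. It also contains $\Gamma(F_1)$,
which is a lattice in the isometry group of $H_1$. Hence the index
$c_0=[G:\Gamma(F_1)]$ is finite. Write
$$
G=\Gamma(F_1)h_1\cup\dots\cup\Gamma(F_1)h_{c_0}.
$$

Let $P_I$ and $P_J$ be commensurable. By Lemma~\ref{same}, some isometry $g$
takes the seams of $P_I$ onto the seams of $P_J$. Any two regions are joined
by a chain of adjacent regions, along which the types alternate. So $g$ either
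preserves the types of all regions or changes all of them. Call $I$ and $J$
{\bf equivalent} if there is an isometry taking the seams of $P_I$ onto those
of $P_J$ and preserving the types. The sets belonging to one commensurability
class fall into at most two equivalence classes. It remains to show that at
most $c_0m$ sets $I$ are equivalent to a given $J$.

Let $g$ realize an equivalence of $I$ with $J$. We may multiply $g$ on the left
by any element of $\Gamma_{P_J}$. Since $1\in I$, the hyperplane $gH_1$ is a
seam of $P_J$, so we may assume that $gH_1=H_j$ for some $j\in J$. The region
of cap type adjacent to $H_j$ is $g_jZ$. Thus $gZ=g_jZ$ and $g\in g_jG$. The
group $g_j\Gamma(F_1)g_j^{-1}=\Gamma(F_j)$ lies in $\Gamma_{P_J}$. So we may
further assume that $g=g_jh_k$ for some $k$. This leaves at most $c_0m$
possibilities for $g$.

Finally, $g$ and $J$ determine $I$. Indeed, by Lemma~\ref{seams}(a) the
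hyperplane $H_i$ is a seam of $P_I$ if and only if $i\in I$. Therefore
$$
I=\{\,i\ :\ gH_i\ \text{is a seam of}\ P_J\,\}.\qedhere
$$
\end{proof}

\section{Construction of the blocks}

\subsection{Dimension 18}\label{s18}

Let $M=\II_{17,1}$, and write $\RR^{18,1}=(M\otimes\RR)\oplus\RR e$, where $e$
is a unit vector orthogonal to $M$. Put
$$
L_1=M\oplus\ZZ e\cong\I_{18,1},\qquad L_2=M\oplus\ZZ\sqrt2\,e .
$$
Let $W_i$ be generated by the reflections in the vectors of $L_i$ of norm $1$
or $2$. We call these vectors {\bf roots}. The lattice $L_2$ is even, so all
its roots have norm~$2$. We use three known results.

\begin{itemize}
\item The chambers of $W_1$ have finite volume (Vinberg and
Kaplinskaya~\cite{VK}).
\item The chambers of $W_2$ have finite volume (Nikulin~\cite{Ni1}; in his
notation $L_2$ is $U\oplus E_8\oplus E_8\oplus A_1$).
\item The reflections in the vectors of $M$ of norm $2$ generate a group whose
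chamber $F\subset\HH^{17}$ has finite volume and $19$ facets (Vinberg~\cite{V2}).
Their normals $a_1,\dots,a_{17},b,b'$ have the Coxeter diagram shown in
Fig.~\ref{diagram}.
\end{itemize}

\begin{figure}[ht]
\begin{center}
\begin{picture}(340,48)
\multiput(10,15)(20,0){17}{\circle*{4}}
\put(10,15){\line(1,0){320}}
\put(50,15){\line(0,1){20}}\put(50,35){\circle*{4}}
\put(290,15){\line(0,1){20}}\put(290,35){\circle*{4}}
\put(5,2){$a_1$}\put(45,2){$a_3$}\put(165,2){$a_9$}
\put(283,2){$a_{15}$}\put(323,2){$a_{17}$}
\put(56,33){$b$}\put(296,33){$b'$}
\end{picture}
\end{center}
\caption{The Coxeter diagram of $F$.}\label{diagram}
\end{figure}

Let $H$ be the hyperplane $e^\perp$. It is a mirror of both $W_1$ and $W_2$.

\begin{lemma}\label{orth}
If a mirror $r^\perp\ne H$ of $W_1$ or $W_2$ meets $H$, then the root $r$
belongs to $M$.
\end{lemma}

\begin{proof}
The mirror meets $H$ only if $(r,e)^2<(r,r)$. Let $r=u+ke\in L_1$, where
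$u\in M$. Since $M$ is even, $k\equiv(r,r)\pmod2$. Together with
$k^2<(r,r)\le2$, this gives $k=0$. For $r=u+k\sqrt2\,e\in L_2$ the inequality
reads $2k^2<2$, and again $k=0$.
\end{proof}

So the mirrors of either group cut $H$ into the chambers of the reflection
group of $M$. Let $B$ be the chamber of $W_1$ that has $F$ as a facet and lies
in the half-space $(x,e)\le0$. Let $A$ be the chamber of $W_2$ that has $F$ as a
facet and lies in the opposite half-space. The facet $F$ is orthogonal in both
$A$ and $B$, and the facets adjacent to it have the normals
$a_1,\dots,a_{17},b,b'$.

\begin{lemma}\label{b18}
The polyhedra $A,B$ form a pair of blocks in $\HH^{18}$. The facets $S_1,S_2$ can
be chosen so that their normals have norm $1$ and are orthogonal to
$$
b,a_2,\dots,a_8\qquad\text{and}\qquad b',a_{16},\dots,a_{10}.
$$
\end{lemma}

\begin{proof}
Condition (1) of Definition~\ref{blocks} has been checked, and condition (2)
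holds with $U=M\otimes\QQ$. Consider the vectors
\begin{align*}
q_1&=2a_1+4a_2+6a_3+3b+5a_4+4a_5+3a_6+2a_7+a_8,\\
q_2&=b+a_2+2(a_3+a_4+\dots+a_{15})+a_{16}+b'.
\end{align*}
We have $(q_1,a_9)=(q_2,a_1)=(q_2,a_{17})=-1$. All the other products of $q_1$
and $q_2$ with the $19$ normals vanish. Hence $q_1$ and $q_2$ are primitive
isotropic vectors, they represent ideal vertices of $F$, and $(q_1,q_2)=-2$.

Let $q$ be one of them. We claim that $q-e$ is the normal of a facet of $B$. If
a root $r$ has $(r,q)\ne0$, then $|(x,q)|\ge|(r,q)|/\sqrt{(r,r)}\ge1/\sqrt2$ on
its mirror. So the horosphere $(x,q)=-1/2$ meets only the mirrors with
$(r,q)=0$.

Let $r=u+ke$ be such a root. The norm of $u$ is even and non-negative, and it
vanishes only for $u\in\ZZ q$. So either $k=0$, or $r=\pm(lq-e)$ with
$l\in\ZZ$. In the Euclidean geometry of the horosphere, the mirrors of the
first kind are perpendicular to $H$. Those of the second kind are the parallel
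hyperplanes $(x,e)=-l/2$. Start at an interior point of $F$ on the horosphere,
and move along the horosphere into $B$, perpendicularly to $H$. The first
mirror that we cross is $(q-e)^\perp$, and no other mirror contains the point
of crossing. This proves the claim.

Let $S_i$ be the facet with the normal $s_i=q_i-e$. Then
$$
(s_1,s_1)=(s_2,s_2)=1,\qquad (s_1,e)=(s_2,e)=(s_1,s_2)=-1 .
$$
So no two of $F,S_1,S_2$ meet. If another facet of $B$, with the root $r$ as its
normal, meets $S_i$, then the integer $(r,s_i)$ satisfies
$(r,s_i)^2<(r,r)\le2$. The angle is therefore $\pi/2$ or $\pi/4$, and $S_i$ is
even. The sixteen listed vectors are orthogonal to $q_1$, $q_2$ and $e$, and
hence to $s_1$ and $s_2$.
\end{proof}

The rational quadratic spaces $V_1$ and $V_2$ are similar here, because
multiplication of the form by $2$ does not change the isometry class of
$M\otimes\QQ$. So $A$ and $B$ are commensurable. This is why
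Section~\ref{glue} distinguishes the algebras $E(Y)$ as sets of operators,
rather than the commensurability classes of the blocks.

\subsection{Dimensions 8, 10, 11, 12 and 14}\label{faces}

We use a theorem of Borcherds (\cite{Bo}, see also~\cite[Theorem~2.2]{Al}):
\emph{if an elliptic subdiagram of the diagram of a Coxeter polyhedron has no
component of type $A_k$ or $D_5$, then the corresponding face is a Coxeter
polyhedron.}

For $4\le k\le8$, the nodes $b,a_2,\dots,a_k$ form a diagram of type $D_k$, and
so do the nodes $b',a_{16},\dots,a_{18-k}$. Let $\Sigma$ be one of the
subdiagrams listed in Table~\ref{tab1}. It is a subdiagram of the diagrams of
both $A$ and $B$. Let $A^\Sigma$ and $B^\Sigma$ be the corresponding faces. They
lie in the space $\HH^n=\HH^{18}\cap\Sigma^\perp$, where $n=18-|\Sigma|$.

\begin{lemma}\label{bface}
The faces $A^\Sigma,B^\Sigma$ form a pair of blocks in $\HH^n$, and they are not
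compact.
\end{lemma}

\begin{proof}
They are Coxeter polyhedra by the theorem of Borcherds. Their facets correspond
to the normals $r$ for which $\Sigma\cup\{r\}$ is elliptic. The normal of such a
facet is the orthogonal projection $r'$ of $r$ to $\Sigma^\perp$. The vectors
$e,s_1,s_2$ are orthogonal to $\Sigma$. So they define facets
$F^\Sigma,S_1^\Sigma,S_2^\Sigma$ of $B^\Sigma$, no two of which meet, and
$F^\Sigma$ is also a facet of $A^\Sigma$. The point $q_1$ is an ideal point of
$F^\Sigma$.

If another facet, with normal $r'$, meets $F^\Sigma$, then $(r',e)=(r,e)=0$.
This gives condition (1). The projection preserves both $L_1\otimes\QQ$ and
$L_2\otimes\QQ$. So condition (2) holds with $U=(M\otimes\QQ)\cap\Sigma^\perp$.

Suppose that another facet of $B^\Sigma$, with normal $r'$, meets $S_i^\Sigma$.
Then the diagram $\Sigma\cup\{s_i,r\}$ is elliptic. If $(r,s_i)=0$, the angle
between the two facets is $\pi/2$. Otherwise $r$ and $s_i$ are joined by a
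double edge. A connected elliptic diagram with a double edge has no branch
node, while each component of $\Sigma$ has one. So $r$ is not joined to
$\Sigma$. Then $r'=r$, and the angle is $\pi/4$. This gives condition (3).
\end{proof}

\subsection{Right-angled blocks}\label{sright}

Let $4\le n\le7$. Now put $M=\I_{n-1,1}$ and, as before,
$$
L_1=M\oplus\ZZ e\cong\I_{n,1},\qquad L_2=M\oplus\ZZ\sqrt2\,e .
$$
Let $R_1$ be the set of vectors of norm $1$ in $L_1$. Let $R_2$ consist of the
vectors of norm $1$ in $L_2$, together with the vectors $r\in L_2$ of norm $2$
such that $(r,L_2)\subset2\ZZ$. Denote by $W_i$ the group generated by the
reflections in the vectors of $R_i$. It preserves $L_i$. The set $R_i$ is
invariant under all automorphisms of $L_i$, so the mirrors of $W_i$ are exactly
the hyperplanes $r^\perp$, $r\in R_i$.

For $r,s\in R_i$, either $(r,s)=0$ or $(r,s)^2\ge(r,r)(s,s)$. So two mirrors of
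$W_i$ that meet are orthogonal, and the chambers of $W_i$ have only right
angles.

For $3\le k\le8$, the mirrors of the vectors of norm $1$ in $\I_{k,1}$ cut
$\HH^k$ into copies of the polyhedron $P^k$ of Potyagailo and
Vinberg~\cite{PV}. It has finite volume and at least three ideal vertices. In
particular, the chambers of $W_1$ are copies of $P^n$.

\begin{lemma}\label{finite}
The chambers of $W_2$ have finite volume.
\end{lemma}

\begin{proof}
Let $u_0,\dots,u_{n-1}$ be an orthogonal basis of $M$, where $u_0$ has norm $-1$
and the other vectors have norm $1$. The vectors
$$
v_0=2u_0-\sqrt2\,e,\qquad v_1=\sqrt2\,e-u_0,\qquad v_i=u_{i-1}\quad(2\le i\le n)
$$
form an orthogonal basis of $L_2$, with norms $-2,1,\dots,1$. Following
Vinberg~\cite{V1}, consider the $n+2$ vectors
$$
v_{i+1}-v_i\ \ (1\le i\le n-1),\qquad v_0+v_1+v_2+v_3+v_4,\qquad
-v_n,\qquad v_0+2v_1 .
$$
They have norm $1$ or $2$. So the reflections in them generate a group $\Gamma$
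which preserves $L_2$ and is discrete.

Write a point of the projective model as $v_0+\sum x_iv_i$. The polyhedron with
these outer normals is given by
$$
1\ge x_1\ge x_2\ge\dots\ge x_n\ge0,\qquad x_1+x_2+x_3+x_4\le2 .
$$
For $i\le3$ we have $(x_i-x_4)(1-x_i)\ge0$, that is,
$x_i^2\le(1+x_4)x_i-x_4$. Since $n\le7$ and $x_4\le1/2$, it follows that
$$
\sum_{i=1}^nx_i^2\le(1+x_4)(2-x_4)-3x_4+4x_4^2=2-2x_4+3x_4^2\le2 .
$$
So the polyhedron lies in the closed ball of the projective model and has
finite volume. It contains a chamber of $\Gamma$. Hence $\Gamma$ is a lattice.

The vectors $-v_n$ and $v_0+2v_1=\sqrt2\,e$ belong to $R_2$. The reflections in
the other $n$ vectors generate a finite group $G$, whose type is shown in
Table~\ref{tab2}. The group $G$ normalizes $W_2$, and $\Gamma\subset W_2G$. Thus
the discrete group $W_2G$ is a lattice, and so is its subgroup $W_2$ of finite
index.
\end{proof}

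\begin{lemma}\label{bright}
For $4\le n\le7$ there is a pair of non-compact right-angled blocks in $\HH^n$.
\end{lemma}

\begin{proof}
The hyperplane $H=e^\perp$ is a mirror of both $W_1$ and $W_2$. Any other mirror
that meets $H$ is orthogonal to it, and so is defined by a vector of $R_i\cap M$.
For both $i=1$ and $i=2$, this is the set of vectors of norm $1$ in $M$. Indeed,
$M$ is unimodular, so a vector of $M$ having even products with $M$ lies in $2M$
and cannot have norm $2$.

Therefore both groups cut $H$ into the same copies of $P^{n-1}$. Let $F$ be one
of these copies. Choose chambers $B_0$ of $W_1$ and $A$ of $W_2$ that have $F$ as
a facet and lie on different sides of $H$.

Take two ideal vertices of $F$. The horospherical section of $B_0$ at each of
them is a rectangular box. So each of them lies on a facet of $B_0$ parallel to
$F$. These two facets $X_1,X_2$ are distinct, since parallel hyperplanes have
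only one common ideal point. Neither of them meets $F$.

Let $\rho$ be the reflection in $X_1$, and put $B=B_0\cup\rho B_0$. By
Lemma~\ref{gluing}, $B$ is right-angled and has the facets $F$ and $S_1=\rho F$.
Let $S_2$ be the facet of $B$ containing $X_2$; it lies in $X_2\cup\rho X_2$. The
facet $F$ meets neither $X_2$ nor $\rho B_0$. The facet $\rho F$ meets neither
$\rho X_2$ nor $B_0$. So no two of $F,S_1,S_2$ meet. All facets of a right-angled
polyhedron are orthogonal, and hence even. Finally, condition (2) of
Definition~\ref{blocks} holds with $U=M\otimes\QQ$.
\end{proof}

\subsection{Proof of Theorems~\ref{main} and~\ref{right}}

Lemmas~\ref{b18}, \ref{bface} and~\ref{bright} give a pair of non-compact blocks
in each dimension of Theorem~\ref{main}, and a right-angled pair for
$4\le n\le7$. Given $V$, let $m$ be the integer part of $V/(\Vol A+\Vol B)$.
By~\eqref{volume}, all the polyhedra $P_J$ have volume at most $V$. By
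Theorem~\ref{count}, they represent at least
$$
\frac{2^{m-1}}{2c_0m}
$$
commensurability classes. For large $V$ this number exceeds $e^{cV}$, where $c$
is any positive constant less than $\log2/(\Vol A+\Vol B)$. The $P_J$ are
non-arithmetic by Lemma~\ref{tile}, and they are right-angled if the blocks are.
This proves Theorem~\ref{right}.

To obtain Theorem~\ref{main}, replace each $P_J$ by the polyhedron $T$ of
Lemma~\ref{tile}. This preserves the commensurability class, and hence
non-compactness and non-arithmeticity, and it does not increase the volume.
\qed

\medskip

By a theorem of Schwartz~\cite{Sc}, non-uniform lattices acting on $\HH^n$,
$n\ge3$, are quasi-isometric only if they are commensurable. So the reflection
groups in each of Theorems~\ref{main} and~\ref{right} are also pairwise not
quasi-isometric.

The dimension $18$ is within one of the limit of this method for arithmetic
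blocks. If $B$ is arithmetic and $n\ge5$, then $B$ and its orthogonal facet $F$
are arithmetic Coxeter polyhedra defined over $\QQ$, of dimensions $n$ and
$n-1$. By Esselmann's theorem~\cite{Es}, such polyhedra exist only in dimensions
at most $19$ and in dimension $21$. Hence $n\le19$.

\section{Tables}

\begin{table}[ht]
\begin{center}
\caption{Faces of the $18$-dimensional blocks.}\label{tab1}
\vspace{6pt}
\begin{tabular}{|c|c|l|}
\hline
$n$ & type of $\Sigma$ & nodes of $\Sigma$\\
\hline
$14$ & $D_4$ & $b,a_2,a_3,a_4$\\
$12$ & $D_6$ & $b,a_2,\dots,a_6$\\
$11$ & $D_7$ & $b,a_2,\dots,a_7$\\
$10$ & $D_8$ & $b,a_2,\dots,a_8$\\
$8$ & $D_6+D_4$ & $b,a_2,\dots,a_6$ and $b',a_{16},a_{15},a_{14}$\\
\hline
\end{tabular}
\end{center}
\end{table}

\begin{table}[ht]
\begin{center}
\caption{The finite group $G$ of Lemma~\ref{finite}.}\label{tab2}
\vspace{6pt}
\begin{tabular}{|c|c|c|c|c|}
\hline
$n$ & $4$ & $5$ & $6$ & $7$\\
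\hline
type of $G$ & $A_3+A_1$ & $A_5$ & $D_6$ & $E_7$\\
\hline
\end{tabular}
\end{center}
\end{table}

\end{document}
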